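# Exact convergence conditions for asynchronous and time-varying proximal dynamics in network games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the proximal dynamics of multi-agent network games under arbitrary activations, unbounded delays and switching row stochastic weights. We give a necessary and sufficient condition for convergence, stated in terms of linear averaging with the same schedule. On a fixed strongly connected network, the dynamics converge if and only if the equilibrium is unique or linear averaging reaches consensus. For randomly activated agents, every bounded delay is tolerated without a step size, and we determine the exact admissible growth of the delays on the worst network. For finitely many jointly connected networks, the unmodified dynamics converge to a persistent equilibrium whenever one exists. For infinitely many networks this is false.

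## I. Introduction

### A. Motivation: Myopic agents with outdated information

In a network game, each agent trades off a private convex cost against the distance from a weighted average of its neighbors' strategies. The resulting myopic dynamics cover constrained consensus and the DeGroot and Friedkin–Johnsen opinion models. Such agents share no clock, read outdated data and change neighbors. They also have no reason to damp their updates. It is therefore important to know when the dynamics converge as they stand.

### B. Literature overview: Asynchronous and time-varying fixed point iterations

Grammatico [2] analyzed proximal dynamics with doubly stochastic weights. Our starting point is the work of Cenedese, Belgioioso, Kawano, Grammatico and Cao [1], who allow row stochastic weights. Suppose that one of $N$ agents is drawn at each step, each with probability at least $p_{\min}$, and that the self-weights are at least $\underline a>0$. Then [1, Th. 2] gives almost sure convergence if the maximum delay satisfies

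$$\overline\varphi<\frac{N\sqrt{p_{\min}}}{2(1-\underline a)}-\frac1{2\sqrt{p_{\min}}}.\tag{1}$$

Larger delays require a step size in [1, Th. 3], although the simulations there converge without one. For switching networks, [1, Th. 4] concerns modified dynamics built from Perron–Frobenius eigenvectors, and jointly connected networks are left open.

Hannah and Yin [3] allow unbounded delays by adapting the step size to them. Wu, Liu, Magnússon and Johansson [4] use delay-free parameters for an iteration that also contains a gradient step. They assume symmetric weights, and either bounded delays and update intervals or strong convexity. When the local maps have a common fixed point, sufficient conditions for switching networks are due to Fullmer and Morse [5] and to Proskurnikov, Calafiore and Cao [6].

For linear averaging, bounded delays are classical [7], [8]. Intercommunication intervals may grow logarithmically with a small constant [9], and the example in [7, Ch. 7, Ex. 1.2] can be adapted to show that this order is correct, as noted in [9].

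### C. Contribution of the paper

- We characterize convergence for general schedules (Theorem 1) and for fixed networks (Theorem 2). Neither result needs symmetry, self-loops, strong convexity or a delay bound.
- We replace (1) by a series criterion that admits all bounded delays and some unbounded ones (Theorem 3). On directed rings the criterion is also necessary.
- We prove convergence of the unmodified dynamics on jointly connected networks (Theorem 4). Example 1 shows that the finiteness hypothesis in this result cannot be dropped.

## II. Notation

### A. Basic notation

We write $\mathcal N=\{1,\dots,N\}$ with $N\ge2$, and $\boldsymbol x=\mathrm{col}(x_1,\dots,x_N)$ with $x_i\in\mathbb R^n$. The vector $\mathbf 1\otimes v$ stacks $N$ copies of $v$. Norms are Euclidean. An arc $i\to j$ means that agent $i$ reads agent $j$.

### B. Operator-theoretic notation

The indicator function of a set $\Omega$ is $\iota_\Omega$, and $\mathrm{prox}_f(z)=\mathrm{argmin}_y\{f(y)+\frac12\|y-z\|^2\}$. For $f$ proper, lower semicontinuous and convex, $\mathrm{prox}_f$ is firmly nonexpansive (FNE). An FNE map $T$ is nonexpansive, its fixed point set $\mathrm{fix}(T)$ is closed and convex, and

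$$\|Tz-v\|^2\le\|z-v\|^2-\|Tz-z\|^2\qquad\text{for all }v\in\mathrm{fix}(T).\tag{2}$$

These facts can be found in [10].

## III. Mathematical setup and problem formulation

**Standing Assumption 1 (Costs).** Each $\Omega_i\subset\mathbb R^n$ is compact and convex, and $\bar f_i=f_i+\iota_{\Omega_i}$ is proper, lower semicontinuous and convex. □

A *schedule* specifies, for each $k\in\mathbb N$, a set $U(k)\subseteq\mathcal N$ of active agents, a row stochastic matrix $A(k)=[a_{ij}(k)]$, and reading times $\tau_{ij}(k)\in\{0,\dots,k\}$. The proximal dynamics are

$$x_i(k+1)=\begin{cases}\mathrm{prox}_{\bar f_i}\Big(\sum_j a_{ij}(k)\,x_j(\tau_{ij}(k))\Big),& i\in U(k),\\ x_i(k),& i\notin U(k).\end{cases}\tag{3}$$

They include the synchronous, asynchronous and time-varying dynamics of [1] as special cases.

**Standing Assumption 2 (Total asynchrony).** Every agent is active infinitely often, and $\tau_{ij}(k)\to\infty$ for all $i,j$. The arcs $i\to j$ such that $i\in U(k)$ and $a_{ij}(k)>0$ for infinitely many $k$ form a strongly connected graph. □

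**Definition 1 (Persistent equilibrium).** For a collective vector $\bar{\boldsymbol x}$, the set of updates that reject it is

$$L(\bar{\boldsymbol x})=\Big\{(i,k+1):\ i\in U(k),\ \bar x_i\ne\mathrm{prox}_{\bar f_i}\big(\textstyle\sum_ja_{ij}(k)\bar x_j\big)\Big\}.$$

If $L(\bar{\boldsymbol x})$ is finite, $\bar{\boldsymbol x}$ is a *persistent network equilibrium* (p-NWE). The set of p-NWE is denoted by $\mathcal E$. □

For constant $A$, this is the network equilibrium (NWE) of [1], [2], and it exists by Brouwer's theorem.

A *trajectory* has a starting time $K$ and an arbitrary history at times $t\le K$, and obeys (3) for $k\ge K$. The dynamics are *globally convergent* if every trajectory converges to a point of $\mathcal E$. As is customary for consensus [6], we allow all starting times, so that an accidental early agreement cannot mask the rest of the schedule.

**Assumption 3 (Finiteness).** There is $\boldsymbol x^*\in\mathcal E$ such that the points $z_i(k)=\sum_ja_{ij}(k)x_j^*$, with $k\in\mathbb N$ and $i\in U(k)$, form a finite set. □

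Assumption 3 always holds for constant $A$. For a finite set of matrices it just says that $\mathcal E\neq\varnothing$. It also holds for arbitrary matrices if the $\bar f_i$ have a common minimizer.

**Lemma 1 (Structure of the equilibria).** Under Assumption 3, $\mathcal E=\{\boldsymbol x^*+\mathbf 1\otimes v: v\in V\}$ for a closed convex set $V\ni0$. □

*Proof.* See Appendix A.

We compare (3) with scalar linear averaging under the same schedule:

$$u_i(k+1)=\begin{cases}\sum_j a_{ij}(k)\,u_j(\tau_{ij}(k)),& i\in U(k),\\ u_i(k),& i\notin U(k).\end{cases}\tag{4}$$

**Definition 2 (Ergodicity and influence).** The schedule is *ergodic* if, along every trajectory of (4), all the $u_i(k)$ tend to a common limit. A set $L\subseteq\mathcal N\times\mathbb N$ is *influential* if every trajectory of (4) tends to zero once the update rule is overridden by $u_i(k)=0$ for $(i,k)\in L$. □

## IV. Proximal dynamics

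### A. Characterization of convergence

Convergence can fail in two ways. The agents that object to a non-equilibrium may be heard too little, or the network may oscillate between equilibria. Our main result shows that there is no other obstruction.

**Theorem 1 (Convergence of proximal dynamics).** Let Assumption 3 hold, and consider the conditions

- **(C1)** $L(\boldsymbol x^*+\mathbf 1\otimes v)$ is influential for every $v\notin V$;
- **(C2)** $\mathcal E$ is a singleton or the schedule is ergodic.

Then:

(i) $\mathrm{dist}(x_i(k),x_i^*+V)\to0$ for all $i$ along every trajectory if and only if (C1) holds.

(ii) The dynamics (3) are globally convergent if and only if (C1) and (C2) hold. □

*Proof.* See Appendix A.

In the common fixed point setting of [5], [6], restricted to proximal maps, we obtain an exact condition on the network.

**Corollary 1.** A schedule makes (3) globally convergent for all games whose $\bar f_i$ have a common minimizer if and only if it is ergodic and the updates of each single agent form an influential set. □

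*Proof.* See Appendix A.

### B. Asynchronous dynamics

On a fixed network, (C1) holds automatically.

**Theorem 2 (Fixed network).** Let $A(k)=A$ be constant. Along every trajectory, the distance of each agent from the set of its equilibrium strategies tends to zero. The dynamics are globally convergent if and only if the NWE is unique or the schedule is ergodic. □

*Proof.* See Appendix B.

Thus, if the NWE is unique, no restriction on the delays is needed beyond Standing Assumption 2. For the other games we examine the random model of [1], which is the case $|U(k)|=1$ of the following.

**Assumption 4 (Random activations).** The matrix $A$ is constant and has positive diagonal. The sets $U(k)$ are i.i.d., with $p_i=\mathbb P[i\in U(k)]>0$. Moreover, $\tau_{ii}(k)=k$ and $k-\tau_{ij}(k)\le d_k$. Here the $d_k$ are deterministic positive integers such that $k-d_k\to\infty$ and $d_{k+1}-d_k\in\{0,1\}$ for large $k$. □

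Let $R$ be one plus the diameter of the graph of $A$, and set

$$\lambda=\max_i\big(1-p_i(1-a_{ii})\big)\in(0,1),\qquad S(\theta)=\sum_k\frac{\lambda^{\theta d_k}}{d_k}.$$

**Theorem 3 (Delay threshold).** Let Assumption 4 hold.

(i) If the delays are independent of the activations and $S(R/2)=\infty$, then almost surely (3) is globally convergent for every game.

(ii) If $S(R)=\infty$, the same holds however the delays depend on the activations.

(iii) If the graph is a directed ring with self-loops, so that $R=N$, and $S(R/2)<\infty$, then there are deterministic delays satisfying Assumption 4 for which, almost surely, global convergence fails in every game with more than one NWE.

(iv) If $S(1/2)<\infty$, the conclusion of (iii) holds on every graph. □

*Proof.* See Appendix B.

**Remark 1.** For bounded delays all these series diverge. Hence both the bound (1) and the step size of [1, Th. 3] are unnecessary. For $d_k=\lceil c\log(k+2)\rceil$, part (i) applies precisely when

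$$c\le\frac{2}{R\log(1/\lambda)}.$$

By (iii), this constant is optimal on the ring for every $N$, every activation law and every choice of self-weights. By (iv), the logarithmic order is optimal on every network. □

### C. Time-varying dynamics

**Theorem 4 (Jointly connected networks).** Let Assumption 3 hold. Suppose there are $\alpha\in(0,1)$ and integers $B\ge1$, $d\ge0$ such that, for all large $k$:

- $a_{ii}(k)\ge\alpha$, $\tau_{ii}(k)=k$ and $k-\tau_{ij}(k)\le d$;
- the arcs $i\to j$ with $i\in U(t)$ and $a_{ij}(t)\ge\alpha$ for some $t\in[k,k+B)$ form a strongly connected graph.

Then (3) is globally convergent. □

*Proof.* See Appendix C.

In particular, synchronous agents may switch arbitrarily among finitely many strongly connected networks with self-loops. If a p-NWE exists, they converge to one, with no eigenvector correction.

The next example satisfies the time-varying hypotheses [1, Ass. 5, 6], but not Assumption 3.

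**Example 1 (Rotating equilibria).** Take $N=3$, $n=2$, synchronous updates and no delays. Let $x_1^*=(0,0)$, $x_2^*=(1,0)$, $x_3^*=(0,1)$, and let $\Omega_i$ be the disc of radius 2 about $x_i^*$. With $b=(\frac14,\frac14)$ and $\bar z=(\frac13,\frac13)$, set

$$f_1(x)=\langle b,x\rangle+\tfrac18\|x\|,\qquad f_i(x)=\langle\bar z-x_i^*,x\rangle\quad(i=2,3).$$

For a unit vector $w$, let $A_w$ be the row stochastic matrix with $(a_{12},a_{13})=b+w/8$ and all entries of rows 2 and 3 equal to $\frac13$. Every entry is at least $\frac18$. By Lemma 1 and the optimality conditions, the NWE for $A_w$ are the points $\boldsymbol x^*+\mathbf 1\otimes rw$ with $r\in[0,2]$. Thus $\boldsymbol x^*$ is a p-NWE under any switching.

Let $w_{m+1}$ be $w_m$ rotated by the angle $\Delta_m=1/(m+5)$, and start at $\boldsymbol x^*+\mathbf 1\otimes w_0$. In stage $m$ use $A_{w_m}$. If this matrix were kept forever, the state would tend to some $\boldsymbol x^*+\mathbf 1\otimes r_mw_m$, by Theorem 4. End the stage, after at least one step, when all agents are within $\Delta_m^2$ of this limit.

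The largest distance of an agent from its strategy in a given NWE does not increase during a stage. Comparison with $r=0$ gives $r_m\le r_0=1$. Comparison with $r=2$ gives

$$2-r_{m+1}\le\|r_mw_m-2w_{m+1}\|+\Delta_m^2\le2-r_m+2\Delta_m^2 .$$

Hence $r_m\ge1-2\sum_q\Delta_q^2\ge\frac12$ for all $m$. Since $\sum_m\Delta_m=\infty$, the trajectory keeps circling and has no limit. □

## V. Conclusion and outlook

### A. Conclusion

Under Assumption 3, the convergence of proximal dynamics is decided by two properties of linear averaging, namely ergodicity and influence. This reduction gives the exact worst-case delay threshold for random activations, and convergence on jointly connected networks.

### B. Outlook

We have not determined the best constant in Remark 1 for individual graphs other than rings. For delays that depend on the activations, Theorem 3(ii) and (iii) leave a factor of two in that constant on the ring. Games with coupling constraints are not treated here.

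## Appendix

### A. Proofs of Lemma 1 and Section IV-A

We call $e=(i,k)$ a *node*, put $t(e)=k$, and write $e\to\infty$ for $t(e)\to\infty$. We use the classical duality between averaging and a *backward walk*. From $(i,k+1)$, the walk moves to $(j,\tau_{ij}(k))$ with probability $a_{ij}(k)$ if $i\in U(k)$, and to $(i,k)$ otherwise. Let $P$ be its transition kernel.

A walk stopped on reaching a time $\le K$ ends at a time no smaller than

$$\underline\tau(K)=\min\{\tau_{ij}(k):k\ge K,\ i,j\in\mathcal N\},$$

and $\underline\tau(K)\to\infty$. For a set $L$ of nodes, let $g_K(e)$ be the probability that the walk from $e$ visits no node of $L$ at a time $>K$. This is the overridden trajectory of Definition 2 with history 1. It dominates all others up to a constant factor, so $L$ is influential if and only if $g_K(e)\to0$ for every $K$.

For $e=(i,k+1)$, let $T_e(z)=\mathrm{prox}_{\bar f_i}(z_i(k)+z)-x_i^*$ if $i\in U(k)$, and $T_e=\mathrm{Id}$ otherwise. With $y_{(i,k)}=x_i(k)-x_i^*$, the dynamics (3) become

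$$y_e=T_e\Big(\sum_{e'}P(e,e')\,y_{e'}\Big).\tag{5}$$

By Assumption 3, only finitely many maps $T_e$ occur. Let $\mathcal T$ consist of those occurring infinitely often, and fix $K_0$ such that $T_e\in\mathcal T$ for $t(e)>K_0$. The maps in $\mathcal T$ are FNE and fix 0, so every trajectory is bounded. Note also that

$$L(\boldsymbol x^*+\mathbf 1\otimes v)=\{e:T_ev\ne v\}.$$

#### Proof of Lemma 1

Put $V=\bigcap_{T\in\mathcal T}\mathrm{fix}(T)$. By the last identity, $\boldsymbol x^*+\mathbf 1\otimes v\in\mathcal E$ if and only if $v\in V$.

Now let $\boldsymbol x^*+\boldsymbol y\in\mathcal E$, and let $i$ maximize $\|y_i\|$. For large $k$ with $i\in U(k)$, we have $y_i=Tz$ for some $T\in\mathcal T$, where $z=\sum_ja_{ij}(k)y_j$. Since $\|z\|\le\|y_i\|$, (2) gives $z=y_i$. Strict convexity of the squared norm then gives $y_j=y_i$ whenever $a_{ij}(k)>0$. By strong connectivity, all the $y_j$ coincide. ∎

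#### Proof of Theorem 1(i), sufficiency

Fix a trajectory, and let $\mathcal C$ be the compact set of cluster points of $y_e$ as $e\to\infty$. For $\varepsilon>0$, define

$$\phi(y)=\mathrm{dist}(y,V)^2+\varepsilon\|y\|^2,\qquad \rho=\max_{\mathcal C}\phi,\qquad \mathcal C_\star=\{y\in\mathcal C:\phi(y)=\rho\}.$$

It suffices to show that $\mathcal C_\star$ meets $V$. Indeed, then $\max_{\mathcal C}\mathrm{dist}(\cdot,V)^2\le\rho\le\varepsilon\sup_e\|y_e\|^2$, and we let $\varepsilon\to0$.

*Step 1: Choice of a cluster point.* Pick $w\in\mathcal C_\star$ that is fixed by the fewest maps of $\mathcal T$. Sorting cluster points by the maps that fix them is an idea from the theory of unrestricted products; see [11]. Suppose that $w\notin V$. Let

$$J=\{T\in\mathcal T:Tw=w\},\qquad F=\bigcap_{T\in J}\mathrm{fix}(T),$$

with $F=\mathbb R^n$ if $J$ is empty. By continuity, there are $\delta,\eta>0$ such that

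$$\|Tz-z\|\ge\eta\qquad\text{for }T\in\mathcal T\setminus J,\ \|z-w\|\le\delta.\tag{6}$$

A point of $\mathcal C_\star$ in this ball is fixed by no map outside $J$. By minimality, it is fixed by all maps in $J$. Therefore

$$\mathcal C_\star\cap\{z:\|z-w\|\le\delta\}\subseteq F.\tag{7}$$

By (C1), $L=\{e:T_ew\ne w\}$ is influential. So we can choose $K_\nu\to\infty$, all larger than $K_0$ and the starting time, and nodes $e_\nu$ with

$$t(e_\nu)>K_\nu,\qquad y_{e_\nu}\to w,\qquad g_{K_\nu}(e_\nu)\to0.$$

Let $X_0=e_\nu,X_1,\dots,X_\kappa$ be the backward walk stopped on reaching a time $\le K_\nu$. Note that $\kappa\le t(e_\nu)$. Write $\mathbb E_s$ for expectation given $X_0,\dots,X_s$, and set $Y_s=y_{X_s}$ and $Z_s=\mathbb E_sY_{s+1}$. By (5), $Y_s=T_{X_s}Z_s$ for $s<\kappa$. All limits below are as $\nu\to\infty$.

*Step 2: The increments are small.* For $s<\kappa$, (2) gives

$$\mathbb E_s\|Y_{s+1}\|^2\ge\|Y_s\|^2+\|Z_s-Y_s\|^2+\mathbb E_s\|Y_{s+1}-Z_s\|^2=\|Y_s\|^2+\mathbb E_s\|Y_{s+1}-Y_s\|^2 .$$

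The function $\mathrm{dist}(\cdot,V)^2$ is convex and is not increased by maps of $\mathcal T$. Hence

$$\mathbb E_s\phi(Y_{s+1})\ge\phi(Y_s)+\varepsilon\,\mathbb E_s\|Y_{s+1}-Y_s\|^2.\tag{8}$$

All visited nodes have time at least $\underline\tau(K_\nu)$. Thus $\mathrm{dist}(Y_s,\mathcal C)\to0$ and $\phi(Y_s)\le\rho+o(1)$, uniformly over the walk. Since $\phi(Y_0)\to\rho$, summing (8) and using Jensen's inequality yields

$$\mathbb E\sum_{s<\kappa}\|Z_s-Y_s\|^2\le\mathbb E\sum_{s<\kappa}\|Y_{s+1}-Y_s\|^2\to0.\tag{9}$$

*Step 3: The walk leaves the ball.* Let $\sigma$ be the first index $s$ such that $s=\kappa$, or $X_s\in L$, or $\|Y_s-w\|>\delta$. Since $g_{K_\nu}(e_\nu)\to0$, we have $\mathbb P[\sigma<\kappa]\to1$.

If $\sigma<\kappa$ and $\|Y_\sigma-w\|\le\delta$, then $T=T_{X_\sigma}\notin J$, and (6) gives

$$\eta\le\|TY_\sigma-Y_\sigma\|=\|TY_\sigma-TZ_\sigma\|\le\|Y_\sigma-Z_\sigma\|.$$

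By (9), this has vanishing probability. So, with probability tending to one,

$$\|Y_{\sigma-1}-w\|\le\delta<\|Y_\sigma-w\|.$$

Using (9) again, $\|Y_\sigma-w\|\to\delta$ in probability.

Along a subsequence, the law of $Y_\sigma$ converges weakly to a probability measure $\mu$ on $\mathcal C\cap\{\|y-w\|=\delta\}$. Optional stopping in (8) gives $\int\phi\,d\mu\ge\rho$. Hence $\mu(\mathcal C_\star)=1$, and (7) gives $\mu(F)=1$.

*Step 4: The barycenter of $\mu$ is $w$.* Put $\Pi_s=\mathbb E_s\,\mathrm{proj}_F(Y_\sigma)$, which lies in the convex set $F$. For $s<\sigma$, the map $T_{X_s}$ belongs to $J$, so it fixes $\Pi_s$. Therefore

$$\|Y_s-\Pi_s\|\le\|Z_s-\Pi_s\|\le\mathbb E_s\|Y_{s+1}-\Pi_{s+1}\|.$$

It follows that $\|Y_0-\mathbb E\,\mathrm{proj}_F(Y_\sigma)\|\le\mathbb E\,\mathrm{dist}(Y_\sigma,F)$. In the limit, $w=\int y\,d\mu$. Strong convexity of $\phi$ now gives

$$\rho=\int\phi\,d\mu\ge\phi(w)+\varepsilon\int\|y-w\|^2d\mu=\rho+\varepsilon\delta^2,$$

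a contradiction. Hence $w\in V$. ∎

#### Proof of Theorem 1(i), necessity

Suppose that $L=\{e:T_ev\ne v\}$ is not influential for some $v\notin V$. Put $\gamma_K=\limsup_eg_K(e)$, and choose $K_1$ with $\gamma_{K_1}>0$. For $t(e)>K\ge K_1$, the Markov property gives

$$g_{K_1}(e)\le g_K(e)\,\sup\{g_{K_1}(e'):t(e')\ge\underline\tau(K)\}.$$

Letting $e\to\infty$ and then $K\to\infty$ shows that $\gamma_K\to1$.

Start (5) at $K\ge K_0$ with the constant history $v$. Then $\|y_e\|\le\|v\|$ for all $e$. By induction on $t(e)$,

$$\|y_e-v\|\le2\|v\|\,(1-g_K(e)).$$

Indeed, for $e\in L$ the right side equals $2\|v\|$, and for $e\notin L$ the nonexpansive map $T_e$ fixes $v$. Consequently

$$\limsup_e\mathrm{dist}(y_e,V)\ge\mathrm{dist}(v,V)-2\|v\|(1-\gamma_K),$$

which is positive for large $K$. ∎

#### Proof of Theorem 1(ii)

Assume (C1) and (C2). If $V=\{0\}$, part (i) gives convergence. Otherwise the schedule is ergodic. Given $\epsilon>0$, take $K$ beyond $K_0$ and the starting time, and so large that $\mathrm{dist}(y_e,V)\le\epsilon$ whenever $t(e)\ge\underline\tau(K)$.

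Let $u$ solve (4), componentwise, from time $K$ with history $\mathrm{proj}_V(y_e)$. It stays in $V$, where all maps of $\mathcal T$ act as the identity, so it also solves (5). Nonexpansiveness gives $\|y_e-u_e\|\le\epsilon$ for $t(e)\ge K$. By ergodicity $u_e$ converges, so $\mathcal C$ has diameter at most $2\epsilon$. As $\epsilon$ is arbitrary, $y_e$ converges, and its limit is in $V$.

Conversely, global convergence implies (C1) by part (i). Suppose that (C2) fails. Take $v\in V\setminus\{0\}$ and a trajectory $u$ of (4) that does not reach consensus. We may restart $u$ after $K_0$ and rescale it into $[0,1]$. Then $y_e=u_ev$ lies in $V$ and solves (5). By Lemma 1, this trajectory does not converge to a p-NWE. ∎

#### Proof of Corollary 1

Let $\boldsymbol x^*=\mathbf 1\otimes c$, where $c$ is a common minimizer. Then $L(\mathbf 1\otimes(c+v))$ consists of all updates of those agents for which $c+v$ is not a minimizer. Supersets of influential sets are influential, so Theorem 1 gives sufficiency.

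For necessity, take $f_i=0$ for all $i$. The choice $\Omega_i=[0,1]^n$ for all $i$ forces ergodicity. Changing one set $\Omega_l$ to $\{0\}$ forces the updates of $l$ to be influential. ∎

### B. Proofs of Section IV-B

#### Proof of Theorem 2

By Theorem 1, it suffices to verify (C1). If $v\notin V$, then $L(\boldsymbol x^*+\mathbf 1\otimes v)$ contains all updates of some agent $l$. Fix $K$ and put $\gamma_i=\limsup_kg_K(i,k)$. Then $\gamma_l=0$, and Standing Assumption 2 gives $\gamma_i\le\sum_ja_{ij}\gamma_j$ for all $i$. The set of agents maximizing $\gamma_i$ is closed under outgoing arcs, so it contains $l$. Hence all $\gamma_i$ vanish. ∎

#### Preliminaries for Theorem 3

By Theorem 2, only ergodicity has to be decided. Label the agents so that $\lambda=1-p_1(1-a_{11})$, and let $\alpha$ be the least positive entry of $A$. It suffices to consider large starting times $K$.

Define the window $\mathcal W(k)=\mathcal N\times[k-d_k,k]$. Let $\overline u(k)$ and $\underline u(k)$ be the maximum and minimum over $\mathcal W(k)$ of a trajectory of (4). Since $k-d_k$ is nondecreasing, $\overline u$ is nonincreasing and $\underline u$ is nondecreasing.

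Put $\Gamma=6RN$. An *epoch* is an interval $[s,s+\Gamma d]$ on which $d_k=d$. After time $K$, pack as many epochs as possible, with disjoint interiors, into each level set of $(d_k)$. A level set with $n_d$ elements holds at least $n_d/(\Gamma d)-2$ epochs, and $\sum_d\lambda^{\theta d}<\infty$. Therefore

$$S(\theta)=\infty\quad\Longrightarrow\quad\sum_{\text{epochs}}\lambda^{\theta d}=\infty.\tag{10}$$

In an epoch starting at $s$, set $s_r=s+r(d+N)$, so that $s_R\le s+\Gamma d$. To an agent $i\ge2$ whose shortest path to agent 1 has length $r$, assign the step $k_i=s_r-i$. These steps are distinct. Let $G$ be the event that $i\in U(k_i)$ for all $i\ge2$. It has probability $p_G=\prod_{i\ge2}p_i$.

**Lemma 2.** Let $u$ solve (4), with $u\ge0$ on $\mathcal W(s)$ and $u_1\ge\epsilon$ on $[s,s_R]$. On the event $G$, we have $u\ge\alpha^{R-1}\epsilon$ on $\mathcal W(s_R)$. □

*Proof.* We show by induction that agents at distance $r$ from agent 1 satisfy $u_i\ge\alpha^r\epsilon$ on $[s_r,s_R]$. Every update of such an agent at a step in $[s_{r-1}+d,s_R)$ reads an agent at distance $r-1$ at a time in $[s_{r-1},s_R]$. It thus produces a value of at least $\alpha^r\epsilon$. One such update occurs at $k_i<s_r$, and idle steps preserve the value. Finally, $r\le R-1$ and $s_{R-1}\le s_R-d$. ∎

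#### Proof of Theorem 3(ii)

Let $b$ be the number of updates of agent 1 in $[s,s_R)$. One of the trajectories $u-\underline u(s)$ and $\overline u(s)-u$ is at least $\frac12(\overline u-\underline u)(s)$ at the node $(1,s)$. Each update of agent 1 retains at least the fraction $a_{11}$ of this value. By Lemma 2,

$$(\overline u-\underline u)(s_R)\le(1-\xi)(\overline u-\underline u)(s),\qquad\xi=\tfrac12\alpha^{R-1}a_{11}^b1_G .$$

The variables $\xi\in[0,1]$ depend only on the activations and are independent across epochs. Moreover,

$$\mathbb E\xi\ge\tfrac12\alpha^{R-1}p_G\,a_{11}^{N-1}\lambda^{R(d+N)}.$$

By (10), $\sum\mathbb E\xi=\infty$, so $\sum\xi=\infty$ almost surely. On this event the schedule is ergodic for every choice of delays. ∎

#### Proof of Theorem 3(i)

Condition on the delays. Fix $K$ and a deterministic history in $[0,1]$. By linearity and countability, it suffices to prove almost sure consensus for this history.

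*Step 1: A coupling.* Run two backward walkers from nodes $e,e'$ with the same activations. At each stage, let $t$ be the larger of their two times. Each walker at time $t$ takes one step, independently of the other given $U(t-1)$. Once they meet, they move together. Stop when both times are at most $K$.

Given the activations, $u_e$ is the expected history value at the endpoint of the walk from $e$. Hence

$$\mathbb E|u_e-u_{e'}|\le\mathbb P[\text{the walkers do not meet}].\tag{11}$$

Since $t$ strictly decreases, $U(t-1)$ is independent of all earlier stages.

Consider an epoch $[k-\Gamma d,k]$ with $k\le\min\{t(e),t(e')\}$. At the first stage with $t\le k$, both walkers are in $\mathcal W(k)$. We claim that, whatever the past, they meet within the epoch with probability at least $c\lambda^{Rd/2}$, where $c>0$ does not depend on the epoch.

Call one walker even and the other odd. A walker's *route* to agent 1 is the following deterministic path. From $(i,t)$ with $i\ne1$:

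- if $t$ has the walker's parity, go to $(j,\tau_{ij}(t-1))$, where $j$ is a fixed neighbor of $i$ closer to agent 1;
- otherwise, go to $(i,t-1)$.

A route has at most $2(R-1)$ steps and spans at most $(R-1)(d+2)$ time units. Let $t'\le t''$ be the arrival times of the two routes, and put $H=\lceil R(d+2)/2\rceil$. We prescribe the following moves.

1. Both walkers follow their routes.
2. If $t''>t'+H$, the walker that arrived at $t''$ then moves freely until its time is at most $t'+H$. Its time is then at least $t'+H-d$. It follows its route from there, and so arrives at a time in $[t'-H,t'+H]$.
3. The two final arrival times now differ by at most $H$. The walker with the larger one stays with agent 1 until it meets the other.

Both final arrival times are determined before move 3 begins, so the prescription depends only on past stages. The meeting time is at least $k-2R(d+2)\ge k-\Gamma d$.

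At most $6R$ stages involve a route step. In such a stage, by parity, at most one walker needs an activation. A step from $(i,t)$ to $(i,t-1)$ has probability at least $\alpha$ for every value of $U(t-1)$. So the stage goes as prescribed with conditional probability at least $p_{\min}\alpha^2$, where $p_{\min}=\min_ip_i$. There are at most $H$ other constrained stages. In each, a single walker must stay with agent 1, which has probability $\lambda$. The prescription is therefore followed with probability at least $(p_{\min}\alpha^2)^{6R}\lambda^H$, which proves the claim.

By (10) and (11), $u_e$ is Cauchy in $L^1$ as $e\to\infty$. Let $u_\infty$ be its limit.

*Step 2: Almost sure convergence.* Fix $\gamma>0$ and an integer $Q$ with $a_{11}^{\Gamma/Q}\ge\lambda^{R/2}$. In each epoch, let $D$ be the event that $|u_1-u_\infty|>\gamma$ at one of the times $s+\lfloor q\Gamma d/Q\rfloor$, $0\le q\le Q$. By Step 1, $\mathbb P[D]\to0$ along the epochs.

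Suppose that $\lim\overline u\ge u_\infty+2\gamma$ and that $G\setminus D$ occurs. Then $\overline u(s)-u_1\ge\gamma$ at the sampled times. Throughout the epoch, therefore,

$$\overline u(s)-u_1\ge\gamma a_{11}^{\Gamma d/Q+1}\ge\gamma\alpha\lambda^{Rd/2}.$$

By Lemma 2, $\overline u$ decreases by at least $\gamma\alpha^R\lambda^{Rd/2}$ in this epoch.

Number the epochs by $\nu$, let $\omega_\nu$ be the corresponding value of $\lambda^{Rd/2}$, and put $\Sigma_m=\sum_{\nu\le m}\omega_\nu$, which tends to infinity. The events $G_\nu$ are independent, so by Chebyshev's inequality

$$\Sigma_m^{-1}\sum_{\nu\le m}\omega_\nu1_{G_\nu}\to p_G\quad\text{in probability}.$$

Also, $\Sigma_m^{-1}\sum_{\nu\le m}\omega_\nu1_{D_\nu}\to0$ in $L^1$. Thus $\sum_\nu\omega_\nu1_{G_\nu\setminus D_\nu}=\infty$ almost surely.

The total decrease of $\overline u$ is at most one, so the event $\lim\overline u\ge u_\infty+2\gamma$ is null. Since $\gamma$ is arbitrary, $\lim\overline u\le u_\infty$ almost surely. The same argument for $1-u$ gives $\lim\underline u\ge u_\infty$. ∎

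#### Proof of Theorem 3(iii) and (iv)

Both constructions keep two values circulating, in the spirit of [7, Ch. 7, Ex. 1.2]. Let $\theta=N/2$ in (iii) and $\theta=1/2$ in (iv). Since $S(\theta)<\infty$, we have $d_k\to\infty$. For a large $t_0$, define

$$h_m=\lfloor d_{t_m}/2\rfloor\ge1,\qquad t_{m+1}=t_m+h_m.$$

Then $d_{t_{m+1}}\le4h_m$, so $h_m\le h_{m+1}\le2h_m$. The indices $k\in(t_m,t_{m+1}]$ contribute at least $\frac14\lambda^{\theta(2h_{m+1}+1)}$ to $S(\theta)$. Hence

$$\sum_m\lambda^{2\theta h_m}<\infty.\tag{12}$$

Moreover, $k-t_q\le d_k$ for $k\in[t_q,t_{q+2})$, so the time $t_q$ may be read at all these steps. Delays not specified below are zero.

For deterministic delays and history, the mean $\hat u=\mathbb Eu$ satisfies

$$\hat u_i(k+1)=\lambda_i\hat u_i(k)+p_i\sum_{j\ne i}a_{ij}\hat u_j(\tau_{ij}(k)),\qquad\lambda_i=1-p_i(1-a_{ii})\le\lambda.\tag{13}$$

We will fix the delays so that, for every $\epsilon>0$, some trajectory with history in $[0,1]$ has $\hat u_1$ within $\epsilon$ of 0, and within $\epsilon$ of 1, infinitely often. Then $\mathbb E|u_1(t)-u_1(t')|\ge1-2\epsilon$ for arbitrarily large $t,t'$. By dominated convergence, the schedule is ergodic with probability at most $2\epsilon$, and hence with probability zero.

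*Construction for (iv).* At steps $k\in[t_m,t_{m+1})$, $m\ge1$, every agent reads the others at time $t_{m-1}$. Start at $t_{m_0}$, with history equal to $m\bmod2$ at each time $t_m$, $m\le m_0$, and zero elsewhere. By (13), the errors $\epsilon_m=\max_i|\hat u_i(t_m)-(m\bmod2)|$ satisfy

$$\epsilon_{m+1}\le\epsilon_{m-1}+\lambda^{h_m}.$$

By (12), they are uniformly small when $m_0$ is large.

*Construction for (iii).* Let agent $i$ read agent $i+1$, with indices modulo $N$. If $N$ divides $m+2i$, call $(t_m,t_{m+N}]$ *phase $m$* of agent $i$, and give it the color

$$\chi=\frac{m+2i}{N}\bmod2.$$

This does not depend on the representative of $i$. Consecutive phases of an agent have opposite colors. Phase $m$ of agent $i$ has the same color as phase $m-2$ of agent $i+1$. For such $m\ge2$, set

$$\tau_{i,i+1}(k)=\min\{k,t_{m+N-2}\}\qquad\text{for }k\in[t_m,t_{m+N}).$$

This time lies in phase $m-2$ of agent $i+1$, and the delay is at most $d_k$.

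Start at $K=t_{m_0}$, with the colors as history and zero where no color is defined. Put $E_m=2\sum_{q=m_0-N-1}^{m-2}\lambda^{Nh_q}$. We claim that, for large $m_0$, every time $t$ in phase $m$ of agent $i$ satisfies

$$|\hat u_i(t)-\chi|\le E_m+2\lambda^{t-t_m}.\tag{14}$$

This is trivial for $t\le K$. For $t>K$ we use induction on $m$. Since $t_{m+N-2}-t_{m-2}\ge Nh_{m-2}$, the mean value read at step $k$ differs from $\chi$ by at most

$$E_{m-2}+2\lambda^{Nh_{m-2}}+2\lambda^{k-t_{m-2}}\le E_m+2\lambda^{k-t_{m-2}}.$$

Unroll (13) from time $\max\{t_m,K\}$. The error there is at most one, and it is zero if $K>t_m$. We obtain

$$|\hat u_i(t)-\chi|\le E_m+\lambda^{t-t_m}\Big(1+2(t-t_m)\lambda^{t_m-t_{m-2}-1}\Big).$$

Here $t-t_m\le2^{N+2}h_{m-2}$ and $t_m-t_{m-2}\ge2h_{m-2}$. Since $h_m\to\infty$, the last factor is at most 2 for large $m_0$. This proves (14).

At the end of phase $m$, the error is thus at most $E_m+2\lambda^{Nh_m}$. By (12), this is uniformly small over the phases ending after $K$ when $m_0$ is large. ∎

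### C. Proof of Section IV-C

#### Proof of Theorem 4

We begin with a standard spreading estimate [7], [8]. Put $\Lambda=N(B+d)$. Let $u$ solve (4) from a large time $s$, with $u\ge0$ at times in $[s-d,s]$ and $u_l(s)\ge\epsilon$ for some $l$. We claim that

$$u_i(t)\ge\alpha^\Lambda\epsilon\qquad\text{for all }i\text{ and all }t\ge s+\Lambda-d.\tag{15}$$

Because of the self-weights, the bound $u_i(t)\ge\alpha^{t-s}\epsilon$ persists once it holds at some $t\ge s$. Suppose it holds from time $t$ onward on a nonempty proper subset of the agents. At some step in $[t+d,t+d+B)$, an outside agent reads a member of this subset with weight at least $\alpha$, and so acquires the bound. Thus all agents satisfy it from time $s+(N-1)(B+d)$ onward. This gives (15) on $[s+\Lambda-d,s+\Lambda]$, and averaging preserves it afterwards.

As in the proof of Theorem 3(ii), (15) shows that the range over a window of length $d$ contracts by the factor $1-\alpha^\Lambda/2$ every $\Lambda$ steps. Hence the schedule is ergodic, and (C2) holds.

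For (C1), we show that every infinite set $L$ of nodes is influential. Fix $K$, and let $\gamma=\limsup_eg_K(e)$ and $\epsilon>0$. Choose $(l,s)\in L$ with $s>K$ so large that $g_K\le\gamma+\epsilon$ at times in $[s-d,s]$. Let $u$ solve (4) from time $s$ with history $g_K$. Then $g_K\le u$ and $u_l(s)=0$. Applying (15) to $\gamma+\epsilon-u$ gives

$$\gamma\le(1-\alpha^\Lambda)(\gamma+\epsilon).$$

Letting $\epsilon\to0$ yields $\gamma=0$. Since $L(\boldsymbol x^*+\mathbf 1\otimes v)$ is infinite for $v\notin V$, (C1) holds, and Theorem 1 applies. ∎

## References

[1] C. Cenedese, G. Belgioioso, Y. Kawano, S. Grammatico and M. Cao, "Asynchronous and time-varying proximal type dynamics in multi-agent network games," arXiv:1909.11203, 2019; shorter version in *IEEE Trans. Autom. Control*, pp. 2861–2867, 2021. Numbering refers to the arXiv version.

[2] S. Grammatico, "Proximal dynamics in multiagent network games," *IEEE Trans. Control Netw. Syst.*, 2018.

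[3] R. Hannah and W. Yin, "On unbounded delays in asynchronous parallel fixed-point algorithms," *J. Sci. Comput.*, 2018.

[4] X. Wu, C. Liu, S. Magnússon and M. Johansson, "Asynchronous distributed optimization with delay-free parameters," arXiv:2312.06508.

[5] D. Fullmer and A. S. Morse, "A distributed algorithm for computing a common fixed point of a finite family of paracontractions," *IEEE Trans. Autom. Control*, 2018; arXiv:1703.05233.

[6] A. V. Proskurnikov, G. C. Calafiore and M. Cao, "Recurrent averaging inequalities in multi-agent control and social dynamics modeling," *Annu. Rev. Control*, 2020; arXiv:1910.14465.

[7] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*, Prentice Hall, 1989.

[8] V. D. Blondel, J. M. Hendrickx, A. Olshevsky and J. N. Tsitsiklis, "Convergence in multiagent coordination, consensus, and flocking," *Proc. IEEE CDC*, 2005.

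[9] A. Olshevsky, I. Ch. Paschalidis and A. Spiridonoff, "Fully asynchronous push-sum with growing intercommunication intervals," arXiv:1802.08634.

[10] H. H. Bauschke and P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., Springer, 2017.

[11] L. Elsner, I. Koltracht and M. Neumann, "Convergence of sequential and asynchronous nonlinear paracontractions," *Numer. Math.*, 1992.
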